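\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\calc}{{\mathcal C}}
\newcommand{\calg}{{\mathcal G}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\aut}{\operatorname{aut}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\inc}{\operatorname{inc}}
\newcommand{\mor}{\operatorname{mor}}
\newcommand{\pr}{\operatorname{pr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\makeatletter\let\c@equation\c@theorem\makeatother
\renewcommand{\theequation}{\thetheorem}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\title{\bf The $p$-chain spectral sequence via mapping cones}
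\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short construction of the $p$-chain spectral sequence of Davis
and L\"uck for the (co-)homology of an arbitrary space over an arbitrary
small category. It comes from a tower of mapping cones. One induction
yields the first page, the first differential and the null-homotopies
responsible for convergence, without simplicial methods. An example shows
that an inequality in the original convergence criterion for cohomology
has to be reversed.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}\label{sec:intro}

Let $\calc$ be a small category. To a contravariant $\calc$-space $X$ and
a covariant $\calc$-spectrum $\bfE$, Davis and L\"uck \cite{DL98} attach
homology groups $H_n^\calc(X;\bfE)$; a contravariant $\bfE$ gives
cohomology groups. Among the examples are Borel homology, the homotopy
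groups of homotopy colimits, and the sources of the Baum--Connes and
Farrell--Jones assembly maps. The main theorem of \cite{DL03}
(Theorem~2.5 there) provides a spectral sequence
$$E^1_{p,q}=H_q^\calc(X_p;\bfE)\ \Longrightarrow\ H_{p+q}^\calc(X;\bfE)$$
and its analogue in cohomology. A point of $X_p(c)$ is an isomorphism
class of data consisting of a chain of non-isomorphisms
$c_0\to\cdots\to c_p$, a morphism $c\to c_0$ and a point of $X(c_p)$. The
differential $d^1$ is the alternating sum of the face maps. See
\cite[8.4.2]{LR} for its role in computations.

The proof in \cite{DL03}, the only one we know in this generality,
introduces a quotient of the nerve and applies it to two-sided comma
categories. The compatibility of geometric realization with products is
used to show that the result gives a weak replacement of $X$. The cell
structure of the realization filters this replacement, and the spectral
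sequence and its convergence are then taken from a general theorem on
filtered $\calc$-spaces \cite[Theorem~4.7]{DL98}.

We need none of these steps, since we attach cones directly to $X$. Let
$\calg\subseteq\calc$ be the subcategory of all isomorphisms. The pointed
$\calc$-space $P_p=(X_p)_+$ is induced from a $\calg$-space $N_p$, with
$N_0=X_+$. As the morphism $c\to c_0$ is either invertible or not, we have
$$P_p=N_p\vee N_{p+1}\qquad\text{over }\calg.$$
Suppose that a $\calc$-space $Y_p$ is homotopy equivalent over $\calg$ to
$\Sigma^pN_p$. The equivalence extends to a $\calc$-map
$\Sigma^pP_p\to Y_p$. In its mapping cone $Y_{p+1}$ the first summand
cancels $Y_p$, which leaves $\Sigma^{p+1}N_{p+1}$, and we can repeat.
Starting with $Y_0=X_+$ we get a tower whose maps are null-homotopic over
$\calg$. Its exact couple is the spectral sequence.

This proves the theorem in its full generality, with one necessary
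correction. In the arXiv version of \cite{DL03}, to which our citations
refer, one of the two criteria for convergence in cohomology asks that
$\pi_q(\bfE(c))=0$ for $q<n$. This appears to be a misprint for $q>n$. We
prove the criterion with $q>n$ and show that it is false as printed.

The technique has classical sources. Our tower is an unstable form of an
Adams resolution \cite[Section~4]{Chr}, or phantom tower
\cite[Section~3]{Mey}. The computation of $d^1$ imitates the recursive
definition of the differential of the bar resolution from its contracting
homotopy \cite[Chapters IX and X]{Mac}. What we add is the observation that
the splitting above realizes this recursion by mapping cones of spaces.
Forerunners of the spectral sequence itself are \cite[Chapter~17]{Lue} and
\cite{Slo}.

Section~\ref{sec:review} fixes notation and records two elementary lemmas.
Section~\ref{sec:ss} contains the construction. The counterexample in
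Section~\ref{sec:example} plays no part in the proof. The sections are:
\\[1mm]
\begin{tabular}{ll}
\ref{sec:intro}. & Introduction\\
\ref{sec:review}. & Review of Homology and Mapping Cones over a Category\\
\ref{sec:ss}. & The Tower and its Spectral Sequence\\
\ref{sec:example}. & An Example\\
 & References
\end{tabular}

\section{Review of Homology and Mapping Cones over a Category}
\label{sec:review}

All spaces and colimits are taken in the compactly generated category. A
\emph{$\calc$-space} is a contravariant functor $Y$ from $\calc$ to
spaces, and we write $y\phi$ for $Y(\phi)(y)$. Maps and homotopies of
$\calc$-spaces are required to be natural.

For a pointed map $a\colon A\to Y$ let
$\cone(a)=Y\cup_a(A\wedge[0,1])$, where $0$ is the base point of $[0,1]$
and the gluing is at $1$. Collapsing $Y$ gives
$\delta\colon\cone(a)\to\Sigma A$. Homotopy classes of maps out of a
suspension form a group, which is abelian for a double suspension.
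Suspending, postcomposing with any map, and precomposing with a suspended
map are homomorphisms.

The groups $H_n^\calc(Z;\bfE)$ and $H^n_\calc(Z;\bfE)$ are defined as
$\pi_n(Z'_+\otimes_\calc\bfE)$ and $\pi_{-n}(\hom_\calc(Z'_+,\bfE))$. Here
$Z'\to Z$ is a $\calc$-$CW$-approximation, that is, an objectwise weak
equivalence from a complex built from cells $\mor(?,c)\times D^k$. In
cohomology we always assume that every $\bfE(c)$ is an $\Omega$-spectrum.
From \cite[Section~4]{DL98} we use only the axioms: these groups extend to
(co-)homology theories on pairs, turn objectwise weak equivalences into
isomorphisms, and turn disjoint unions into direct sums, respectively
products.

Let $\star$ be the constant one-point $\calc$-space. For pointed $Y$ put
$h_n(Y)=H_n^\calc(Y,\star;\bfE)$ and $h^n(Y)=H^n_\calc(Y,\star;\bfE)$. Our
base points will be non-degenerate at every object. So, as usual, there
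are suspension isomorphisms and long exact sequences of mapping cones, a
sum of maps induces the sum of the homomorphisms, and
$h_n(Z_+)=H_n^\calc(Z;\bfE)$. The same holds for $h^n$.

\begin{lemma}\label{lem:telescope}
Let $Y_0\to Y_1\to\cdots$ be maps of pointed $\calc$-spaces which are
null-homotopic at every object. Then $\colim_p h_n(Y_p)$,
$\lim_p h^n(Y_p)$ and $\lim^1_p h^n(Y_p)$ vanish.
\end{lemma}

\begin{proof}
This is Milnor's argument \cite{Mil}. The mapping telescope is weakly
contractible at every object, so its reduced (co-)homology is zero. By its
Mayer--Vietoris sequence and the disjoint union axiom,
$\id-\mathrm{shift}$ is bijective on $\bigoplus_p h_n(Y_p)$ and on
$\prod_p h^n(Y_p)$. The three groups are the cokernel of the first map and
the kernel and cokernel of the second.
\end{proof}

\begin{lemma}\label{lem:cone}
Let $a=(e,f)\colon A\vee B\to Y$ be a map of pointed $\calg$-spaces, where
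$e$ is a homotopy equivalence with homotopy inverse $r$. Then
$Y\to\cone(a)$ is null-homotopic, and
$\pr_{\Sigma B}\circ\,\delta\colon\cone(a)\to\Sigma B$ has a homotopy
inverse $e'$ with
$$\delta e'\ \simeq\ \inc_{\Sigma B}-\inc_{\Sigma A}\circ\,\Sigma(rf)
\colon\ \Sigma B\to\Sigma A\vee\Sigma B.$$
\end{lemma}

\begin{proof}
The subspace $\cone(e)\subseteq\cone(a)$ is contractible and contains $Y$,
which proves the first claim. Its inclusion is a cofibration, so the map
$\pr_{\Sigma B}\circ\,\delta$ which collapses it is a homotopy
equivalence. Choose a homotopy $H$ from $\id_Y$ to $er$ and put
$$e'(b\wedge t)=
\begin{cases}
b\wedge 3t & 0\le t\le 1/3,\\
H(f(b),3t-1) & 1/3\le t\le 2/3,\\
rf(b)\wedge(3-3t) & 2/3\le t\le 1.
\end{cases}$$
Since $\delta$ sends the middle third to the base point, $\delta e'$ is as
stated. Projecting to $\Sigma B$ shows that $e'$ is a right homotopy
inverse, and hence a homotopy inverse, of $\pr_{\Sigma B}\circ\,\delta$.
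\end{proof}

\section{The Tower and its Spectral Sequence}\label{sec:ss}

Fix a $\calc$-space $X$ and put $N_0=P_{-1}=X_+$. Given the pointed
$\calg$-space $N_p$, let $P_p$ be the induced pointed $\calc$-space
$$P_p(c)=\Bigl(\bigvee_{c_0}N_p(c_0)\wedge\mor(c,c_0)_+\Bigr)\Big/\sim.$$
We write its points as $[z|\phi]$. The relation is $[zg|\phi]=[z|g\phi]$
for isomorphisms $g$, and $\calc$ acts by precomposition on $\phi$. Let
$N_{p+1}\subseteq P_p$ be the $\calg$-subspace consisting of the base
point and the $[z|\phi]$ with $\phi$ not invertible. There are
$\calg$-maps
$$s\colon N_p\to P_p,\qquad j\colon N_{p+1}\to P_p,\qquad
\rho\colon P_p\to N_{p+1},$$
where $s(z)=[z|\id]$, $j$ is the inclusion, and $\rho$ collapses the
complement of $N_{p+1}$ to the base point. On $P_{-1}$ let $\rho$ be the
identity. The map $s$ identifies $N_p$ with the part of $P_p$ where $\phi$
is invertible, the inverse being $[z|\phi]\mapsto z\phi$. Hence
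\begin{equation}\label{eq:split}
(s,j)\colon N_p\vee N_{p+1}\xrightarrow{\ \cong\ }P_p
\qquad\text{as $\calg$-spaces.}
\end{equation}
If $Y$ is a pointed $\calc$-space, every $\calg$-map
$e\colon\Sigma^kN_p\to Y$ extends uniquely along $\Sigma^ks$ to a
$\calc$-map, namely $[z|\phi]\wedge t\mapsto e(z\wedge t)\phi$. The same
formula extends homotopies. So restriction is a bijection on homotopy
classes, compatible with sums:
\begin{equation}\label{eq:adj}
[\Sigma^kP_p,Y]^\calc\xrightarrow{\ \cong\ }[\Sigma^kN_p,Y]^\calg.
\end{equation}

Unwinding the recursion gives $P_p=(X_p)_+$, where $X_p(c)$ consists of
the symbols
$$[x|\phi_p|\cdots|\phi_1|\phi_0],\qquad
c\xrightarrow{\phi_0}c_0\xrightarrow{\phi_1}\cdots
\xrightarrow{\phi_p}c_p,\quad x\in X(c_p).$$
Here $\phi_1,\dots,\phi_p$ are not invertible, and an isomorphism may be
moved across any bar. This is the $\calc$-space denoted by
$X\otimes_\calc n.d.\widetilde N_p(?\!\downarrow\!\calc\!\downarrow\,??)$
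in \cite{DL03}. The strings there end with one more morphism
$c_p\to\;??$, which the tensor product absorbs into $x$.

For $0\le i\le p$ the \emph{face map} $d_i\colon P_p\to P_{p-1}$ deletes
the bar to the left of $\phi_i$. It thus forms $\phi_{i+1}\phi_i$ if $i<p$
and $x\phi_p$ if $i=p$. If $0<i<p$ and $\phi_{i+1}\phi_i$ is invertible,
the face is degenerate and its value is the base point; this is the usual
convention that degenerate faces count as zero. The $d_i$ are
$\calc$-maps. As maps $N_{p+1}\to P_p$ we have
\begin{equation}\label{eq:faces}
d_0s=j,\qquad d_{i+1}s=s\rho\,d_i\,j\quad(0\le i\le p).
\end{equation}
The first equation is clear. Both sides of the second send
$z=[x|\phi_p|\cdots|\phi_0]$ to the base point if $i<p$ and
$\phi_{i+1}\phi_i$ is invertible, and to $[d_iz|\id]$ otherwise.

We use the letters $s$, $j$, $\rho$, $d_i$ also for the suspensions of
these maps.

\begin{lemma}\label{lem:tower}
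There are pointed $\calc$-spaces $Y_p$ and $\calc$-maps
$$\Sigma^pP_p\xrightarrow{\ a_p\ }Y_p\xrightarrow{\ \delta_p\ }
\Sigma^pP_{p-1}\qquad(p\ge0),$$
where $Y_0=X_+$, $\delta_0=\id$, and $Y_{p+1}=\cone(a_p)$ with collapse
map $\delta_{p+1}$, such that:
\begin{enumerate}
\item $a_ps\colon\Sigma^pN_p\to Y_p$ and
$\rho\delta_p\colon Y_p\to\Sigma^pN_p$ are homotopy inverse over $\calg$;
\item $\delta_pa_p\simeq\sum_{i=0}^p(-1)^id_i$ over $\calc$;
\item the inclusion $Y_p\to Y_{p+1}$ is null-homotopic over $\calg$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $a_0=d_0$ satisfies (a) and (b). Suppose that $a_p$ does. By
\eqref{eq:split} and (a), Lemma~\ref{lem:cone} applies to $a_p$, with
$$A=\Sigma^pN_p,\quad B=\Sigma^pN_{p+1},\quad e=a_ps,\quad f=a_pj,\quad
r=\rho\delta_p.$$
It gives (c) and a homotopy inverse
$e'\colon\Sigma^{p+1}N_{p+1}\to Y_{p+1}$ of $\rho\delta_{p+1}$. Let
$a_{p+1}$ be the $\calc$-map with $a_{p+1}s=e'$. Then (a) holds for $p+1$.
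Using Lemma~\ref{lem:cone}, (b) and \eqref{eq:faces} in turn, we get
\begin{align*}
\delta_{p+1}a_{p+1}s\ &\simeq\ j-s\circ\Sigma(\rho\,\delta_pa_p\,j)\\
&\simeq\ j-\sum_{i=0}^p(-1)^i\,s\rho\,d_i\,j
\ \simeq\ \sum_{i=0}^{p+1}(-1)^id_is.
\end{align*}
(For $p=0$ the last two expressions are both $d_0s-d_1s$, and for $p\ge1$
the group is abelian.) Now \eqref{eq:adj} gives (b) for $p+1$.
\end{proof}

\begin{theorem}[Davis--L\"uck]\label{the:main}
Let $\calc$ be a small category and $X$ a contravariant $\calc$-space.
\begin{enumerate}
\item For every covariant $\calc$-spectrum $\bfE$ there is a homology
spectral sequence with
$$E^1_{p,q}=H_q^\calc(X_p;\bfE),\qquad
d^1_{p,q}=\sum_{i=0}^p(-1)^i(d_i)_*.$$
It converges: $H_m^\calc(X;\bfE)$ has an exhaustive filtration
$0=F_{-1}\subseteq F_0\subseteq\cdots$ with
$F_p/F_{p-1}\cong E^\infty_{p,m-p}$.
\item For every contravariant $\calc$-$\Omega$-spectrum $\bfE$ there is a
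cohomology spectral sequence with
$$E_1^{p,q}=H^q_\calc(X_p;\bfE),\qquad
d_1^{p,q}=\sum_{i=0}^{p+1}(-1)^i(d_i)^*.$$
Suppose that one of the following holds:
\begin{enumerate}
\item[(i)] for some $n>0$, every string of $n$ composable morphisms in
$\calc$ contains an isomorphism;
\item[(ii)] for some $n\in\zz$, we have $\pi_q(\bfE(c))=0$ for all objects
$c$ and all $q>n$.
\end{enumerate}
Then it converges: $H^m_\calc(X;\bfE)$ has a finite filtration
$H^m_\calc(X;\bfE)=F^0\supseteq F^1\supseteq\cdots$, ending in $0$, with
$F^p/F^{p+1}\cong E_\infty^{p,m-p}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Put $D_p=h_*(Y_p)$, and $D_p=D_0$ for $p<0$. The long exact sequences
$$\cdots\to h_{m+1}(Y_{p+1})\xrightarrow{\delta}h_m(\Sigma^pP_p)
\xrightarrow{a}h_m(Y_p)\to h_m(Y_{p+1})\to\cdots$$
of the mapping cones form an exact couple with
$E^1_{p,q}=h_{p+q}(\Sigma^pP_p)=H_q^\calc(X_p;\bfE)$. Its differential
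$d^1=\delta a$ is given by Lemma~\ref{lem:tower}\,(b). Suppressing the
total degree, we have as in any exact couple $E^r_p=Z^r_p/B^r_p$, where
$$Z_p^r=a^{-1}\bigl(\im(D_{p-r+1}\to D_p)\bigr),\qquad
B_p^r=\delta\bigl(\ker(D_{p+1}\to D_{p+r})\bigr).$$
Lemmas~\ref{lem:tower}\,(c) and \ref{lem:telescope} give $\colim D_p=0$.
Therefore the groups $F_p=\ker(D_0\to D_{p+1})$ exhaust
$D_0=H_*^\calc(X;\bfE)$, and $\bigcup_rB^r_p=\im\delta=\ker a$. So $a$
induces
$$E_p^\infty\ \cong\ \im(D_0\to D_p)\cap\ker(D_p\to D_{p+1})
\ \cong\ F_p/F_{p-1}.$$

(b) Put $D^p=h^*(Y_p)$, and $D^p=D^0$ for $p<0$. The same cones give an
exact couple $D^{p+1}\to D^p\xrightarrow{a}E_1^p\xrightarrow{\delta}D^{p+1}$
with the stated $E_1$ and $d_1$, and with
$$Z^p_r=\delta^{-1}\bigl(\im(D^{p+r}\to D^{p+1})\bigr),\qquad
B^p_r=a\bigl(\ker(D^p\to D^{p-r+1})\bigr).$$
Under either hypothesis, $E_1^{p,m-p}=0$ for fixed $m$ and large $p$. In
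case (i), $X_p$ is empty for $p\ge n$. In case (ii),
$H^q_\calc(Z;\bfE)=0$ for every $Z$ and $q<-n$. Indeed, a class is
represented by a map from $\Sigma^{k-q}Z'_+$ to the $k$-th space of
$\bfE$. The cells of the source have dimension greater than $k+n$, where
the homotopy groups of the target vanish, so the map is null-homotopic
cell by cell.

Thus $h^m(Y_{p+1})\to h^m(Y_p)$ is bijective for large $p$. The inverse
limit is zero by Lemma~\ref{lem:telescope}, so $h^m(Y_p)=0$ for large $p$.
Hence the filtration $F^p=\im(D^p\to D^0)$ is finite in each degree, and
$\bigcap_rZ_r^p=\ker\delta=\im a$. So $a$ induces
\[E^p_\infty\ \cong\
D^p\big/\bigl(\im(D^{p+1}\to D^p)+\ker(D^p\to D^0)\bigr)
\ \cong\ F^p/F^{p+1}.\qedhere\]
\end{proof}

For completeness we derive the description of the first page by
$p$-chains, as in \cite[Lemmas 2.7 and 2.11]{DL03}. Choose an object in
each isomorphism class. For a tuple $c_*=(c_0,\dots,c_p)$ of chosen
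objects consider the right $\aut(c_0)$-space
$$V(c_*)=X(c_p)\times_{\aut(c_p)}\mor_{\not\cong}(c_{p-1},c_p)
\times_{\aut(c_{p-1})}\cdots\times_{\aut(c_1)}\mor_{\not\cong}(c_0,c_1),$$
where $\mor_{\not\cong}$ denotes the non-isomorphisms, and $V(c_*)=X(c_0)$
for $p=0$. The category $\calc$ is \emph{left-free} if $\aut(c')$ acts
freely on $\mor(c,c')$ for all $c$ and $c'$.

\begin{lemma}\label{lem:E1}
We have
\begin{align*}
E^1_{p,q}&=\bigoplus_{c_*}
H_q^\calc\bigl(V(c_*)\times_{\aut(c_0)}\mor(?,c_0);\bfE\bigr),\\
E_1^{p,q}&=\prod_{c_*}
H^q_\calc\bigl(V(c_*)\times_{\aut(c_0)}\mor(?,c_0);\bfE\bigr).
\end{align*}
If $\calc$ is left-free, the terms indexed by $c_*$ are the Borel groups
$H_q^{\aut(c_0)}(V(c_*);\bfE(c_0))$ and
$H^q_{\aut(c_0)}(V(c_*);\bfE(c_0))$.
\end{lemma}

\begin{proof}
Every symbol in $X_p$ can be written using chosen objects, and the
remaining relations move automorphisms across the bars. Thus
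$X_p=\coprod_{c_*}V(c_*)\times_{\aut(c_0)}\mor(?,c_0)$, and the disjoint
union axiom applies. (In cohomology it gives a product, where the two
cited lemmas print a direct sum.)

Let $\calc$ be left-free, and let $V'\to V(c_*)$ be an approximation by a
free $\aut(c_0)$-$CW$-complex. Applying
$-\times_{\aut(c_0)}\mor(?,c_0)$ gives at each object a disjoint union of
copies of this map, hence a $\calc$-$CW$-approximation. By the Yoneda
lemma the spectra which compute its (co-)homology are
$V'_+\wedge_{\aut(c_0)}\bfE(c_0)$ and $\hom_{\aut(c_0)}(V'_+,\bfE(c_0))$.
These define the Borel groups.
\end{proof}

\begin{remark}\label{rem:natural}
The tower does not involve $\bfE$, so the spectral sequences are natural
in $\bfE$. To make them natural in $X$, carry out Lemma~\ref{lem:tower}
once for $\mor(?,??)$, with all spaces, maps and homotopies also natural in
$??$, and then apply $X_+\otimes_\calc-$. This functor preserves cones and
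homotopies. Moreover, Lemma~\ref{lem:telescope} gives
$\lim D^p=\lim^1D^p=0$ without (i) or (ii). So the cohomology spectral
sequence always converges conditionally in the sense of \cite{Boa}.
\end{remark}

\begin{remark}\label{rem:compare}
The theorem does not specify the higher differentials, but ours agree with
those of \cite{DL03} up to sign. The $p$-th stage $W_p$ of the filtration
used there maps to $X$, and it arises from $W_{p-1}$ by attaching
$X_p\times\Delta^p$ along the faces. Its spectral sequence is also that of
the tower $Y'_p=\cone((W_{p-1})_+\to X_+)$, with cofibre sequences
$$\Sigma^pP_p\xrightarrow{a'_p}Y'_p\to Y'_{p+1}
\xrightarrow{\delta'_{p+1}}\Sigma^{p+1}P_p.$$
By \eqref{eq:faces}, $\rho d_is$ is the identity for $i=0$ and constant
for $i>0$. Hence $\rho\delta'_pa'_ps\simeq\id$ for a suitable orientation
of $\Delta^p$. Suppose that $(Y'_p,\delta'_p)$ has been identified with
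$(Y_p,\delta_p)$ by a homotopy equivalence. Then $a'_ps$ and $a_ps$ are
both right inverse to the equivalence $\rho\delta_p$. So $a'_p\simeq a_p$
by \eqref{eq:adj}, and the identification extends to the mapping cones.
\end{remark}

\section{An Example}\label{sec:example}

We show that Theorem~\ref{the:main}\,(b) fails if $q>n$ is replaced by
$q<n$ in (ii), whatever the higher differentials are taken to be.

\begin{example}
Let $\calc$ be the opposite of the category of the ordered sets
$[p]=\{0,\dots,p\}$ and their order-preserving injections, and let
$X=\star$. A contravariant functor on $\calc$ is a cosimplicial object
without codegeneracies. The standard simplices form a
$\calc$-$CW$-approximation $\Delta^\bullet\to\star$ with one cell
$\mor_\calc(?,[p])\times D^p$ for each $p$.

Let $M_0\leftarrow M_1\leftarrow\cdots$ be the tower
$$\zz/3\twoheadleftarrow\zz\xleftarrow{\,2\,}\zz\xleftarrow{\,2\,}\zz
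\xleftarrow{\,2\,}\cdots,$$
denote its maps by $u$, and put $M_{-1}=0$. Let $K^p$ be the chain complex
$u\colon M_p\to M_{p-1}$ in degrees $p$ and $p-1$. Let the coface
$\partial^0\colon K^p\to K^{p+1}$ be the identity of $M_p$ in degree $p$,
and let all other cofaces be zero. Any composite of two cofaces vanishes,
so the cosimplicial identities hold. Let $\bfE([p])$ be the
Eilenberg--Mac\,Lane $\Omega$-spectrum of $K^p$. Then
$\pi_q(\bfE([p]))=H_q(K^p)$ vanishes for $q<0$.

The groups $H^*_\calc(\star;\bfE)$ are the cohomology of the cellular
cochain complex of $\Delta^\bullet$ with coefficients in $K$. This complex
is $\prod_pK^p_{p-m}$ in degree $m$, so it is
$$\prod_{p\ge0}M_p\to\prod_{p\ge0}M_p,\qquad
(x_p)\mapsto\bigl(x_p\pm u(x_{p+1})\bigr)$$
in degrees $0$ and $1$. In an element of the kernel, each $x_p$ with
$p\ge1$ is an integer divisible by all powers of $2$. These entries
vanish, and then so does $x_0$. Hence $H^0_\calc(\star;\bfE)=0$.

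Now take any spectral sequence with the $E_1$ and $d_1$ of
Theorem~\ref{the:main}\,(b). The only isomorphisms of $\calc$ are
identities, so the free abelian groups on the $X_p$ form the normalized
bar resolution of the constant functor $\zz$. Therefore
$E_2^{p,q}=\Ext^p_{\zz\calc}(\zz,\pi_{-q}\bfE)$. The cellular chains of
$\Delta^\bullet$ are another free resolution of $\zz$, so $E_2^{p,q}$ is
the $p$-th cohomology of the complex $(H_{-q}(K^\bullet),\partial^0)$.
From $H_0(K^0)=\zz/3$ and $H_0(K^1)=0$ we get $E_2^{0,0}=\zz/3$. For
$p\ge2$ the total homology of $K^p$ is $\zz/2$, so $E_2^{p,q}$ is
annihilated by $2$. Thus every $d_r$ with $r\ge2$ vanishes on $E_r^{0,0}$,
and $E_\infty^{0,0}=\zz/3$. This is not a subquotient of
$H^0_\calc(\star;\bfE)=0$.
\end{example}

\end{document}
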